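\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\A{{\bf A}}
\def\Pr{{\bf P}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\Ql{{\mathbb Q}_{\ell}}
\def\Gal{{\rm Gal}}
\def\Ind{{\rm Ind}}
\def\sgn{{\rm sgn}}
\newcommand{\cf}{{\it cf.\/}\ }

\begin{document}

\title{Real multiplication on the Consani--Scholten quintic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper concerns the quintic threefold $\overline X\subset\Pr^4$ with affine equation $P(x)=P(x')$, where $P$ is the generalized Chebyshev polynomial of degree five in two variables. It has $120$ nodes, and their blow-up $\tilde X$ is defined over $\Q$. Put $F=\Q(\sqrt5)$. Consani and Scholten proved that the semisimplified Galois representation $\rho$ on $H^3(\tilde X_{\overline\Q},\Ql)\otimes\Ql(\sqrt5)$ splits over $F$ into two $2$-dimensional representations $\sigma$ and $\sigma'$, and that $\rho=\Ind_F^\Q\sigma$ (\cite{CS}, Theorem~6.2 of the arXiv version). We give a short proof of this theorem in which every calculation is done by hand. It works for every prime $\ell$, and it applies before semisimplification (\cf theorem~\ref{main}).

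The proof in \cite{CS}, the only earlier one known to us, has two parts. The first is the equality $h^3(\tilde X)=4$. It comes from the rank of a $126\times120$ matrix, found by computer after a decomposition under a dihedral group. The second part takes place in positive characteristic. Good reduction, a permutation property of Dickson polynomials and the Weil bounds show that $\rho$ is isomorphic to a quadratic twist of itself. Frobenius polynomials, obtained from machine point counts, then determine the dimension and the coefficient field of the summands.

We replace these parts by two observations. First, $100$ of the nodes form a product, and on the other $20$ a single identity makes the relevant quintics into monomials. This gives $h^3(\tilde X)\le4$ (\cf corollary~\ref{bound}). Second, an explicit correspondence multiplies the holomorphic $3$-form $\omega$ by $\sqrt5$, as one reads off from the six terms of a Vandermonde determinant (\cf proposition~\ref{eigen}). The classes $\omega$ and $\overline\omega$ are two eigenvectors for $\sqrt5$. By rationality there are two more for $-\sqrt5$, and there is no room for anything else. Apart from general facts on cohomology, we quote only the standard formula for the Hodge numbers of a nodal hypersurface, which \cite{CS} also uses.

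The correspondences are not new. They appear at the end of section~6 of \cite{CS}, where the authors note that they are defined over $F$ and state, without proof, the belief that they cut out $\sigma$ and $\sigma'$. Our calculation confirms this. Tautz, Top and Verberkmoes \cite{TTV} obtained real multiplication on Jacobians in the same way, by pushing down an automorphism of a covering. Cynk, Sch\"utt and van Straten \cite{CSvS} split the $H^3$ of a double octic by a self-map that multiplies the $3$-form by $\sqrt2$. The critical points of $P$ go back to Chmutov \cite{Ch}, and the Betti numbers of quintics built from five lines were studied by van Geemen and Werner \cite{vGW,vGW1}. We do not treat the Hilbert modular form constructed in \cite{CS}. The modularity of $\sigma$ was proved by Dieulefait, Pacetti and Sch\"utt \cite{DPS}, who take the theorem above as an input.

Section~\ref{s1} locates the nodes and section~\ref{s2} bounds $h^3(\tilde X)$. Section~\ref{s3} computes the action of the correspondences on $\omega$. The theorem is deduced in section~\ref{s4}.

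\section{The Chebyshev quintic and its nodes.}\label{s1}

We begin with the definition of the threefold and a list of its singular points. We fix an embedding $\overline\Q\subset\C$, and write $\mu_n$ for the group of $n$-th roots of unity.

Let $T$ be the torus $\{y=(y_1,y_2,y_3): y_1y_2y_3=1\}$, and let $e_1,e_2,e_3$ be the elementary symmetric functions of $y$. The map $e=(e_1,e_2):T\to\A^2$ is the quotient by the symmetric group $\mathfrak S_3$. The Jacobian determinant of $(e_1,e_2,e_3)$ is the Vandermonde determinant $\Delta(y)=\prod_{i<j}(y_i-y_j)$, so on $T$
\begin{equation}\label{jac}
e^*(dx_1\wedge dx_2)=\Delta(y)\,\frac{dy_1}{y_1}\wedge\frac{dy_2}{y_2}.
\end{equation}
The Chebyshev polynomial
\[
P(x_1,x_2)=x_1^5+x_2^5-5(x_1x_2-1)(x_1^2+x_2^2-x_1-x_2)
\]
is characterized by the identity
\begin{equation}\label{cheb}
P(e(y))=\sum_{i=1}^3\,(y_i^5+y_i^{-5}).
\end{equation}
Let $X\subset\A^2\times\A^2$ be the threefold $P(x)=P(x')$, and let $\overline X$ be its closure in $\Pr^4$.

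By \eqref{cheb} we have $P(e(y))+2=\prod_i(1+y_i^5)=\prod_{t\in\mu_5}\prod_i(1+ty_i)$. Therefore
\begin{equation}\label{lines}
P+2=\prod_{t\in\mu_5}L_t,\qquad L_t(x)=1+tx_1+t^2x_2+t^3.
\end{equation}
No two of the five lines $L_t=0$ are parallel. No three meet: at a common point $e(y)$, each $y_i$ would lie in $-\mu_5$, contradicting $y_1y_2y_3=1$. Let $N$ be the set of their ten intersection points. We also need the set of six points
\[
Z=\{(w\eta,\,w\eta^{-1}) : w^2=w+1,\ \eta^3=1\}.
\]

\begin{lem}\label{crit}
The critical points of $P$ are the points of $N\cup Z$, and they are non-degenerate. One has $P=-2$ on $N$, and $P=3(\eta+\eta^{-1})\in\{6,-3\}$ on $Z$.
\end{lem}

\begin{proof}
By \eqref{lines}, the points of $N$ are critical with value $-2$. Each root of $w^2=w+1$ has the form $1+t+t^{-1}$ with $1\ne t\in\mu_5$. Hence a point of $Z$ is $e(y)$ with $y=(\eta t,\eta,\eta t^{-1})$. Here all $y_i^5$ equal $\eta^{-1}$. So \eqref{cheb} takes the value $3(\eta+\eta^{-1})$, and its differential is a multiple of $\sum dy_i/y_i=0$. Since $\Delta(y)\neq0$, the map $e$ is \'etale at $y$, and $e(y)$ is critical for $P$.

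The partial derivatives of $P$ have leading forms $5x_1^4$ and $5x_2^4$. By B\'ezout's theorem they have $16$ common zeros, counted with multiplicity. We have found $16$ distinct ones, so there are no others and all are simple.
\end{proof}

The hyperplane at infinity cuts $\overline X$ in a smooth Fermat surface. Thus the singular points of $\overline X$ are the pairs of critical points of $P$ with equal values, and all are nodes. They form the set
\[
S=(N\times N)\sqcup R,\qquad R=\{(z,z')\in Z\times Z:\eta'=\eta^{\pm1}\},
\]
where $(w,\eta)$ and $(w',\eta')$ are the parameters of $z$ and $z'$. There are $100+20$ of them. The blow-up $\tilde X$ of $\overline X$ along $S$ is a smooth projective threefold over $\Q$. By adjunction, the form
\[
\omega=\frac{dx_1\wedge dx_2\wedge dx_1'}{(\partial P/\partial x_2)(x')}
\]
generates the trivial canonical sheaf of $\overline X$. As nodes are canonical singularities, $\omega$ spans $H^{3,0}(\tilde X)$.

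\section{Quintics through the nodes.}\label{s2}

The aim of this section is an upper bound for $h^3(\tilde X)$. We use the following form of the defect formula (\cf \cite{W}, \cite[Theorem~1]{Cy}). Suppose that a quintic in $\Pr^4_\C$ has $n$ nodes and no other singularities, and that the nodes impose exactly $r$ independent conditions on forms of degree five. Then the blow-up of the nodes has
\begin{equation}\label{defect}
h^{2,1}=101-r,\qquad h^{1,1}=1+2n-r.
\end{equation}
In our case $r$ is the dimension of the space of functions on $S$ obtained by restricting polynomials of degree at most $5$ in $(x,x')$.

\begin{prop}\label{rank}
For $\overline X$ one has $r\ge100$.
\end{prop}

\begin{proof}
It suffices to find, in degree at most $5$, a set of $84$ polynomials that are independent on $N\times N$, and a set of $16$ that vanish on $N\times N$ and are independent on $R$.

\smallskip
{\it The set $N\times N$.} Given a point of $N$, the product of the three $L_t$ that miss it vanishes at the other nine points. Hence the ten monomials in $x$ of degree at most $3$ form a basis of the functions on $N$. The $100$ products $m(x)m'(x')$ of two such monomials form a basis of the functions on $N\times N$. Only $4\cdot4$ of them have degree $6$, and the other $84$ have degree at most $5$.

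\smallskip
{\it The set $R$.} The quartics $q_t=(P+2)/L_t$ vanish on $N$. So the polynomials
\begin{equation}\label{quintics}
q_t(x)\lambda(x'),\quad q_t(x')\lambda(x),\qquad t\in\mu_5,\quad \lambda\in\{1,x_1,x_2\},
\end{equation}
vanish on $N\times N$. At a point of $Z$, put $s=t\eta$. Then $L_t=1+ws+ws^2+s^3$, and $w^2=w+1$ gives
\[
(1+ws+ws^2+s^3)(1-ws+s^2)=1+s^5=1+\eta^2.
\]
Consequently, on $Z$,
\[
q_t=c\cdot(\eta^{-1}-tw+t^2\eta),\qquad c=\frac{P+2}{\eta+\eta^{-1}}=\frac{3(P+2)}{P}.
\]
The factor $c$ is nonzero and depends only on the value of $P$. On $R$ it is therefore the same for $z$ and $z'$, and we may divide it out of all the functions \eqref{quintics}. The vectors $(1,t,t^2)$ span $\C^3$, so the functions $q_t/c$ span $\langle w,\eta,\eta^{-1}\rangle$. The three functions $\lambda$ are $1,w\eta,w\eta^{-1}$. Multiplying out, we find that the functions \eqref{quintics}, divided by $c$, span
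\begin{equation}\label{span}
U_1+w\,U_2+w'\,U_2+ww'\,U_1,
\end{equation}
where, with all choices of signs,
\[
U_1=\langle\eta^{\pm1},\eta'^{\,\pm1}\rangle,\qquad U_2=\langle1,\eta^{\pm1}\eta'^{\,\pm1}\rangle.
\]
These are spaces of functions on the five pairs $(\eta,\eta')\in\mu_3^2$ with $\eta'=\eta^{\pm1}$. On $R$, each of $w$ and $w'$ takes two values, independently of the other and of $(\eta,\eta')$. Hence the sum \eqref{span} is direct.

The space $U_1$ contains $\eta+\eta^{-1}$, $\eta-\eta^{-1}$ and $\eta'-\eta'^{-1}$, which are independent. Indeed, only the first is nonzero at $(1,1)$, and the ratio of the other two takes both values $\pm1$. So $\dim U_1\ge3$.

For $U_2$, put $u=\eta\eta'$ and $v=\eta/\eta'$, so that $U_2=\langle1,u,u^{-1},v,v^{-1}\rangle$. This space contains every function of $u$ and every function of $v$. The five pairs are $(u,v)=(1,1)$, $(\varepsilon^{\pm1},1)$, $(1,\varepsilon^{\pm1})$, with $\varepsilon$ a primitive cube root of unity. Each of the last four is singled out by its value of $u$ or of $v$. So $U_2$ contains their four characteristic functions and the constants, and $\dim U_2=5$.

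Thus \eqref{span} has dimension at least $3+5+5+3=16$.
\end{proof}

Since $h^{3,0}(\tilde X)=1$, formula \eqref{defect} gives the bound we want.

\begin{cor}\label{bound}
One has $h^{2,1}(\tilde X)\le1$ and $h^3(\tilde X)\le4$.
\end{cor}

\section{Correspondences and the holomorphic $3$-form.}\label{s3}

We now construct an endomorphism of $H^3(\tilde X)$. Consider the covering of degree six
\[
\pi:Y=\{(y,x')\in T\times\A^2: P(e(y))=P(x')\}\to X,\qquad\pi(y,x')=(e(y),x').
\]
It is defined over $\Q$, and its fibers are the orbits of $\mathfrak S_3$ acting on $y$. For $t\in\mu_5$ put $\tau_t(y)=(ty_1,t^{-1}y_2,y_3)$. By \eqref{cheb}, letting $\tau_t$ act on $y$ and fix $x'$ gives an automorphism of $Y$.

Choose a smooth projective model $\tilde Y$ of $Y$ over $\overline\Q$ on which $\pi$ and all the maps $\pi\tau_t$ become morphisms $p,p_t:\tilde Y\to\tilde X$. The cycle
\[
\Gamma_t=(p,p_t)_*[\tilde Y]
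\]
on $\tilde X\times\tilde X$ does not depend on this choice. It acts on $H^3(\tilde X)$, in Betti and in \'etale cohomology, by $p_*p_t^*$. Put $\zeta=e^{2\pi i/5}$, so that
\begin{equation}\label{gauss}
\sqrt5=(\zeta+\zeta^{-1})-(\zeta^2+\zeta^{-2}).
\end{equation}
Let $\theta$ be the endomorphism of $H^3(\tilde X)$ induced by
\[
\Gamma=\Gamma_\zeta-\Gamma_{\zeta^2}.
\]
Let $\chi:\Gal(\overline\Q/\Q)\to\{\pm1\}$ be the character with kernel $\Gal(\overline\Q/F)$.

\begin{lem}\label{galois}
One has $g(\Gamma)=\chi(g)\Gamma$ for every $g\in\Gal(\overline\Q/\Q)$.
\end{lem}

\begin{proof}
Since $Y$ and $\pi$ are defined over $\Q$, we have $g(\Gamma_t)=\Gamma_{g(t)}$. The exchange of $y_1$ and $y_2$ preserves $\pi$ and conjugates $\tau_t$ to $\tau_{t^{-1}}$, so $\Gamma_t=\Gamma_{t^{-1}}$. By \eqref{gauss}, $g(\zeta)=\zeta^{\pm1}$ if $\chi(g)=1$, and $g(\zeta)=\zeta^{\pm2}$ otherwise. Thus $g$ fixes $\Gamma_\zeta$ and $\Gamma_{\zeta^2}$ in the first case, and exchanges them in the second.
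\end{proof}

\begin{prop}\label{eigen}
In $H^3(\tilde X(\C),\C)$ one has $\theta\omega=\sqrt5\,\omega$.
\end{prop}

\begin{proof}
By \eqref{jac}, the form $\pi^*\omega$ is $\Delta(y)$ times a $\tau_t$-invariant form. Hence
\[
p_t^*\omega=\frac{\Delta(\tau_ty)}{\Delta(y)}\,p^*\omega.
\]
On holomorphic $3$-forms, $p_*$ is the trace: the direct image of such a form is a closed current of type $(3,0)$, hence a holomorphic form, and at a general point it is the sum over the sheets of $p$. Therefore $p_*p_t^*\omega=\kappa_t\,\omega$, where
\[
\kappa_t=\sum_{\gamma\in\mathfrak S_3}\frac{\Delta(\tau_t\gamma y)}{\Delta(\gamma y)}
=\frac1{\Delta(y)}\sum_{\gamma\in\mathfrak S_3}\sgn(\gamma)\,\Delta(\tau_t\gamma y).
\]
The determinant $\Delta$ is the sum of six terms $m=\pm y_1^ay_2^by_3^{3-a-b}$, with $a\neq b$ in $\{0,1,2\}$. Each term satisfies
\[
m(\tau_ty)=t^{a-b}m(y),\qquad\sum_\gamma\sgn(\gamma)\,m(\gamma y)=\Delta(y).
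\]
It follows that
\[
\kappa_t=\sum_{a\ne b}t^{a-b}=2(t+t^{-1})+(t^2+t^{-2}).
\]
By \eqref{gauss}, $\kappa_\zeta-\kappa_{\zeta^2}=\sqrt5$.
\end{proof}

\section{The induced representation.}\label{s4}

It remains to combine the bound of section~\ref{s2} with the eigenvalue of section~\ref{s3}.

\begin{lem}\label{rm}
One has $h^3(\tilde X)=4$ and $\theta^2=5$. Each of the eigenvalues $\pm\sqrt5$ of $\theta$ has multiplicity two.
\end{lem}

\begin{proof}
The endomorphism $\theta$ is defined on $H^3(\tilde X(\C),\Q)$, so it commutes with complex conjugation. By proposition~\ref{eigen}, its eigenspace for $\sqrt5$ contains the independent classes $\omega$ and $\overline\omega$. For a rational matrix, the eigenspaces for $\sqrt5$ and $-\sqrt5$ have the same dimension. So both have dimension at least two. By corollary~\ref{bound}, both have dimension exactly two, and together they fill $H^3$.
\end{proof}

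\begin{thm}\label{main}
Let $\ell$ be any prime, and let $V=H^3(\tilde X_{\overline\Q},\Ql)\otimes_{\Ql}\Ql(\sqrt5)$. The eigenspaces $V_\pm=\ker(\theta\mp\sqrt5)$ are $2$-dimensional representations of $\Gal(\overline\Q/F)$ over $\Ql(\sqrt5)$, and
\[
V|_{\Gal(\overline\Q/F)}=V_+\oplus V_-,\qquad V\cong\Ind_F^\Q V_+.
\]
In particular, the semisimplifications $\rho,\sigma,\sigma'$ of $V,V_+,V_-$ satisfy
\[
\rho|_{\Gal(\overline\Q/F)}\cong\sigma\oplus\sigma',\qquad\rho\cong\Ind_F^\Q\sigma.
\]
\end{thm}

\begin{proof}
The comparison between Betti and \'etale cohomology respects the action of correspondences. So lemma~\ref{rm} gives $V=V_+\oplus V_-$ with $\dim V_\pm=2$. The cycle class map is Galois equivariant, so lemma~\ref{galois} gives
\[
g\,\theta\,g^{-1}=\chi(g)\,\theta\qquad\text{on }V
\]
for all $g\in\Gal(\overline\Q/\Q)$. Hence $\Gal(\overline\Q/F)$ preserves $V_+$ and $V_-$, while any $g$ outside this subgroup exchanges them. For such a $g$ we have $V=V_+\oplus gV_+$, which says that $V$ is induced from $V_+$. The last assertion follows because restriction and induction for a subgroup of index two are exact and, in characteristic zero, preserve semisimplicity.
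\end{proof}

\begin{rem}
The Hodge numbers found in \cite{CS} come out of the same argument. Lemma~\ref{rm} gives $h^{2,1}(\tilde X)=1$, so $r=100$ and $h^{1,1}(\tilde X)=141$ by \eqref{defect}. Since $\theta$ preserves Hodge types, its eigenspaces for $\sqrt5$ and $-\sqrt5$ are $H^{3,0}\oplus H^{0,3}$ and $H^{2,1}\oplus H^{1,2}$.
\end{rem}

\begin{rem}
The single correspondence $\Gamma_\zeta$ acts on $H^3$ as $(\theta-3)/2$. Indeed, $\kappa_\zeta=(\sqrt5-3)/2$, so the difference of the two operators is a rational endomorphism that kills $\omega$ and $\overline\omega$. It then kills both eigenspaces of $\theta$. Thus $V_\pm$ are the eigenspaces of $\Gamma_\zeta$, as Consani and Scholten expected.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ch} S.~V.~Chmutov, {\it Examples of projective surfaces with many singularities}, J. Algebraic Geom. {\bf 1} (1992), 191--196.

\bibitem{CS} C.~Consani, J.~Scholten, {\it Geometry and arithmetic on a quintic threefold}, arXiv:math/0009134; published as {\it Arithmetic on a quintic threefold}, Internat. J. Math. {\bf 12} (2001), 943--972.

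\bibitem{Cy} S.~Cynk, {\it Defect of a nodal hypersurface}, Manuscripta Math. {\bf 104} (2001), 325--331.

\bibitem{CSvS} S.~Cynk, M.~Sch\"utt, D.~van Straten, {\it Hilbert modularity of some double octic Calabi--Yau threefolds}, J. Number Theory {\bf 210} (2020), 313--332.

\bibitem{DPS} L.~Dieulefait, A.~Pacetti, M.~Sch\"utt, {\it Modularity of the Consani--Scholten quintic}, with an appendix by J.~Burgos Gil and A.~Pacetti, Doc. Math. {\bf 17} (2012), 953--987.

\bibitem{vGW} B.~van Geemen, J.~Werner, {\it Nodal quintics in $\Pr^4$}, in: Arithmetic of complex manifolds (Erlangen, 1988), Lecture Notes in Math. {\bf 1399}, Springer, 1989, 48--59.

\bibitem{vGW1} B.~van Geemen, J.~Werner, {\it New examples of threefolds with $c_1=0$}, Math. Z. {\bf 203} (1990), 211--225.

\bibitem{TTV} W.~Tautz, J.~Top, A.~Verberkmoes, {\it Explicit hyperelliptic curves with real multiplication and permutation polynomials}, Canad. J. Math. {\bf 43} (1991), 1055--1064.

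\bibitem{W} J.~Werner, {\it Kleine Aufl\"osungen spezieller dreidimensionaler Variet\"aten}, Bonner Math. Schriften {\bf 186}, 1987.

\end{thebibliography}

\end{document}
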